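\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Corr{\operatorname{Corr}}
\newcommand\trCov{\operatorname{trCov}}
\newcommand\trVar{\operatorname{trVar}}
\newcommand\trCorr{\operatorname{trCorr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\cc{\mathbf c}
\newcommand\mm{\mathbf m}
\newcommand\xx{\mathbf x}
\newcommand\zz{\mathbf z}
\newcommand\XX{\mathbf X}
\newcommand\ZZ{\mathbf Z}
\newcommand\zzero{\mathbf 0}
\newcommand\ip[1]{\langle#1\rangle}

\title[Positive autocorrelation: a short proof]
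{A short proof of positive autocorrelation at unit lag for random walk
Metropolis--Hastings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fill and Janson proved that a stationary random walk Metropolis--Hastings
chain~$\XX$ in~$\bbR^d$, with arbitrary target and step densities, satisfies
\[
\E\|\XX_1-\XX_0\|^r<2^{r-1}\E\|\XX_0-\mm\|^r
\]
for all $r\ge2$ and $\mm\in\bbR^d$, provided that the right side is finite.
The case $r=2$ says that the autocorrelation at unit lag is strictly positive.
We prove this theorem in full, strictness included, by integrating one
pointwise inequality, which follows from convexity and the Cauchy--Schwarz
inequality for two numbers.

The same lines give the versions for linear combinations of the coordinates
and for the integer grid. We also observe that the autocorrelation at lag one
is never smaller than that at lag two.
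\end{abstract}

\maketitle

\subsection*{Outline of paper.}
Section~\ref{S:setup} defines the chain. Section~\ref{S:main} contains the
main theorem (Theorem~\ref{T:main}) and its entire proof.
Sections~\ref{S:lin} and~\ref{S:grid} apply that proof to linear combinations
and to~$\bbZ^d$. Section~\ref{S:two}, on which nothing else depends, compares
lags one and two.

\subsection*{Acknowledgment and closely related work.}
The theorems and corollaries of Sections~\ref{S:main}--\ref{S:grid} are due to
Fill and Janson~\cite{FJ}. Earlier, Zhang and Spall~\cite[Theorem~3.5]{ZS}
obtained positivity for symmetric unimodal targets and symmetric steps.

The only previous proof of Theorem~\ref{T:main} that we know is the one
in~\cite{FJ}. From it we borrow the plan of treating each proposed step~$\zz$
separately and projecting onto its direction; our intermediate
bound~\eqref{claim} is \cite[Theorem~A.1]{FJ}. To establish that bound, Fill
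and Janson split~$\bbR^d$ into progressions $\xx+\bbZ\zz$, prove an inequality
for doubly infinite sequences \cite[Lemma~A.3]{FJ} by deleting terms and then
solving an extremal problem, and classify the cases of equality to get
strictness. Here the single line~\eqref{key} replaces all of these steps, and
no result of~\cite{FJ} is assumed.

Bounding a moment from below by the overlap of two densities, through the
triangle inequality, is the idea of Le~Cam's two-point method \cite{LeCam},
\cite[Chapter~2]{Tsybakov} and of the Ziv--Zakai bounds~\cite{ZZ}. Our argument
is a weighted and one-sided variant of that idea; see Remark~\ref{R:why}.

\section{The set-up}\label{S:setup}

{\bf Except in Section~\ref{S:grid}, the target~$\pi$ and the step
distribution~$\phi$ are arbitrary Lebesgue densities on~$\bbR^d$.} We write
$\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the Euclidean inner product and norm,
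and $v^{\pm}:=\max\{\pm v,0\}$ for real~$v$.

From the state~$\xx$, the random walk Metropolis--Hastings
chain~\cite{Metropolis,Hastings} draws a step~$\ZZ$ from~$\phi$, independently
of the past. If $\ZZ=\zz$, it moves to $\xx+\zz$ with probability
\[
\min\left\{1,\frac{\pi(\xx+\zz)\phi(-\zz)}{\pi(\xx)\phi(\zz)}\right\}
\]
(read as~$1$ when the denominator is zero), and otherwise it stays put.
{\bf The chain $\XX=(\XX_n)_{n\ge0}$ is always started from~$\pi$.} On the
event that a move occurs, the pair $(\XX_0,\XX_1-\XX_0)$ therefore has density
\begin{equation}\label{g}
g(\xx,\zz):=\min\{\pi(\xx)\phi(\zz),\ \pi(\xx+\zz)\phi(-\zz)\}.
\end{equation}
Since $g(\xx,\zz)=g(\xx+\zz,-\zz)$, the chain is reversible and stationary.
Rejections contribute nothing to the moments of the increment, so for $r>0$
\begin{equation}\label{moment}
\E\|\XX_1-\XX_0\|^r=\int\|\zz\|^r\int g(\xx,\zz)\dd\xx\dd\zz.
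\end{equation}

When $\XX_0\in L^2$, we follow~\cite{FJ} in writing $\trVar\XX_0$ and
$\trCov(\XX_0,\XX_1)$ for the traces of the covariance and cross-covariance
matrices. Expanding the square gives, for their ratio,
\begin{equation}\label{corr}
\trCorr(\XX_0,\XX_1):=\frac{\trCov(\XX_0,\XX_1)}{\trVar\XX_0}
=1-\frac{\E\|\XX_1-\XX_0\|^2}{2\E\|\XX_0-\E\XX_0\|^2}.
\end{equation}

\section{The moment inequality and positive autocorrelation}\label{S:main}

\begin{theorem}[{Fill and Janson \cite[Theorem~2.1]{FJ}}]\label{T:main}
Suppose that $2\le r<\infty$ and $\XX_0\in L^r$. Then every $\mm\in\bbR^d$
satisfies
\begin{equation}\label{main}
\E\|\XX_1-\XX_0\|^r<2^{r-1}\E\|\XX_0-\mm\|^r.
\end{equation}
\end{theorem}

\begin{proof}
Put $M:=\E\|\XX_0-\mm\|^r\in(0,\infty)$. Fix~$\zz$, and write
$\ell:=\|\zz\|$, $s:=\phi(\zz)$, and $t:=\phi(-\zz)$. We claim that
\begin{equation}\label{claim}
\ell^r\int g(\xx,\zz)\dd\xx\le2^{r-2}(s+t)M,
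\qquad\text{strictly if $s+t>0$.}
\end{equation}
By~\eqref{moment}, integration over~$\zz$ then yields~\eqref{main}, because
$s+t$ integrates to~$2$.

We may assume that the left side of~\eqref{claim} is nonzero, so that
$\ell,s,t>0$. Let
\[
u(\xx):=\ip{\xx-\mm,\zz}/\ell,\qquad a:=u(\xx)^-,\qquad b:=u(\xx+\zz)^+.
\]
Then $\ell=u(\xx+\zz)-u(\xx)\le a+b$. Convexity of $v\mapsto v^{r/2}$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{key}
\ell^r\le(a+b)^r\le2^{r-2}\bigl(a^{r/2}+b^{r/2}\bigr)^2
\le2^{r-2}(s+t)\Bigl(\frac{a^r}{s}+\frac{b^r}{t}\Bigr).
\end{equation}
The last inequality is strict unless $sb^{r/2}-ta^{r/2}=0$. As
$b=(u(\xx)+\ell)^+$, this difference is a strictly increasing function of
$u(\xx)$, so it vanishes only on a hyperplane, a null set. Now
integrate~\eqref{key} against $g(\xx,\zz)\dd\xx$, using $g/s\le\pi(\xx)$ in the
first term and $g/t\le\pi(\xx+\zz)$ in the second:
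\begin{align*}
\ell^r\int g(\xx,\zz)\dd\xx
&<2^{r-2}(s+t)\int\bigl[a^r\pi(\xx)+b^r\pi(\xx+\zz)\bigr]\dd\xx\\
&=2^{r-2}(s+t)\E\bigl[(u(\XX_0)^-)^r+(u(\XX_0)^+)^r\bigr]\\
&=2^{r-2}(s+t)\E|u(\XX_0)|^r.
\end{align*}
Since $|u(\xx)|\le\|\xx-\mm\|$, this proves~\eqref{claim}.
\end{proof}

Taking $r=2$ and $\mm=\E\XX_0$, we read off the following from~\eqref{corr}.

\begin{corollary}[{\cite[Corollary~2.5]{FJ}}]\label{C:main}
Every target with a finite second moment gives $\trCorr(\XX_0,\XX_1)>0$.
\qed
\end{corollary}

\begin{remark}\label{R:why}
The ordinary triangle inequality would take $a=\|\xx-\mm\|$ and
$b=\|\xx+\zz-\mm\|$. That counts the mass of~$\pi$ twice and yields the
constant~$2^r$. With our choice, the start of a jump is counted only when it
lies behind the hyperplane $\{u=0\}$, and the end only when it lies ahead. The
two half-spaces are disjoint, so the mass is counted once. This gives
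$2^{r-1}$, which is optimal \cite[Remark~2.4]{FJ}.
\end{remark}

\begin{remark}\label{R:small}
The hypothesis $r\ge2$ enters only in the middle inequality of~\eqref{key},
and the proof adapts to smaller~$r$ in two ways.

(a)~For $0<r<2$ we have $(a+b)^{r/2}\le a^{r/2}+b^{r/2}$. Hence~\eqref{main}
holds in this range with the constant~$2$ in place of~$2^{r-1}$.

(b)~If~$\phi$ is symmetric, then $s=t$, and the outer inequality
in~\eqref{key} becomes $\ell^r\le2^{r-1}(a^r+b^r)$. This is true for all
$r\ge1$, and for $r>1$ it is strict unless $a=b$. We thus recover the case
$r>1$ of \cite[Theorem~2.7]{FJ}, and its weak form for $r=1$.
\end{remark}

\section{Linear combinations of the coordinates}\label{S:lin}

\begin{theorem}[{\cite[Theorem~3.1]{FJ}}]\label{T:lin}
Suppose that $2\le r<\infty$ and $\XX_0\in L^r$. Then, for all
$\cc\in\bbR^d\setminus\{\zzero\}$ and $m\in\bbR$,
\begin{equation}\label{lin}
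\E|\ip{\cc,\XX_1-\XX_0}|^r<2^{r-1}\E|\ip{\cc,\XX_0}-m|^r.
\end{equation}
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{T:main} with
\[
M:=\E|\ip{\cc,\XX_0}-m|^r,\qquad
\ell:=|\ip{\cc,\zz}|,\qquad
u(\xx):=(\ip{\cc,\xx}-m)\sgn\ip{\cc,\zz}.
\]
Again $0<M<\infty$, since $\XX_0$ has a density and $\cc\ne\zzero$. When
$\ell>0$, the level sets of~$u$ are hyperplanes, $u(\xx+\zz)-u(\xx)=\ell$, and
$\E|u(\XX_0)|^r=M$. So~\eqref{claim} holds, and its integral over~$\zz$
is~\eqref{lin}.
\end{proof}

The choice $r=2$ and $m=\E\ip{\cc,\XX_0}$ gives the next statement.

\begin{corollary}[{\cite[Corollary~3.2]{FJ}}]\label{C:lin}
If $\XX_0\in L^2$ and $\cc\ne\zzero$, then
$\Corr(\ip{\cc,\XX_0},\ip{\cc,\XX_1})>0$.
\qed
\end{corollary}

\section{The integer grid}\label{S:grid}

{\bf In this section only, $\pi$ and~$\phi$ are probability mass functions
on~$\bbZ^d$.} The chain is defined by the same acceptance rule.

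\begin{theorem}[{\cite[Section~5]{FJ}}]\label{T:grid}
On~$\bbZ^d$, Theorems~\ref{T:main} and~\ref{T:lin} hold with $\le$ in place
of~$<$.
\end{theorem}

\begin{proof}
Replace the integrals by sums. The existence of densities was needed only for
strictness, namely to know that $M>0$ and that hyperplanes are null.
\end{proof}

\begin{remark}
Remark~\ref{R:small}(a) carries over in the same way, and on the grid its
constant~$2$ cannot be lowered. Indeed, as in \cite[Remark~A.5]{FJ}, take
$d=1$, $\pi(1)=\phi(1)=\varepsilon$, and $\pi(0)=\phi(-1)=1-\varepsilon$. Then
$\E|X_1-X_0|^r=2(1-\varepsilon)\E|X_0|^r$ for every $r>0$.
\end{remark}

\section{Lag one versus lag two}\label{S:two}

The autocovariance of a stationary reversible chain is nonnegative at even
lags; see \cite[Theorem~6.1]{FJ}. Separating forward from backward jumps once
more, we can bound the autocovariance at lag one from below by that at lag two.

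\begin{theorem}\label{T:two}
Suppose that $\XX_0\in L^2$ and $\cc\in\bbR^d$, and let
$\gamma_n:=\Cov(\ip{\cc,\XX_0},\ip{\cc,\XX_n})$. Then
$\gamma_1\ge\gamma_2\ge0$.
\end{theorem}

\begin{proof}
Let $Y_n:=\ip{\cc,\XX_n-\E\XX_0}$, $\Delta:=Y_1-Y_0$, and
$W:=\E(Y_1\mid\XX_0)$. Given~$\XX_1$, the states $\XX_0$ and~$\XX_2$ are
independent and, by reversibility, identically distributed. Hence
$\gamma_2=\E W^2\ge0$, and
\begin{equation}\label{drift}
\E(W-Y_0)^2=\gamma_2-2\gamma_1+\gamma_0.
\end{equation}

Put $p_\pm:=\P(\pm\ip{\cc,\ZZ}>0)$, where~$\ZZ$ is the first proposed step.
Because $\Delta$ equals either~$0$ or $\ip{\cc,\ZZ}$, we have
$\P(\pm\Delta>0\mid\XX_0)\le p_\pm$. Now $W-Y_0$ is the difference of the
nonnegative variables $\E(\Delta^\pm\mid\XX_0)$, so the Cauchy--Schwarz
inequality gives
\begin{align*}
(W-Y_0)^2
&\le[\E(\Delta^+\mid\XX_0)]^2+[\E(\Delta^-\mid\XX_0)]^2\\
&\le p_+\E[(\Delta^+)^2\mid\XX_0]+p_-\E[(\Delta^-)^2\mid\XX_0].
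\end{align*}
By reversibility, $\E(\Delta^\pm)^2=\frac12\E\Delta^2=\gamma_0-\gamma_1$. Since
$p_++p_-\le1$, taking expectations shows that~\eqref{drift} is at most
$\gamma_0-\gamma_1$. That is, $\gamma_2\le\gamma_1$.
\end{proof}

\end{document}
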